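\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cs}{\operatorname{cs}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\prebloch}{\mathcal P}
\newcommand{\bloch}{\mathcal B}
\newcommand{\eprebloch}{\widehat{\mathcal P}}
\newcommand{\ebloch}{\widehat{\mathcal B}}
\newcommand{\eeprebloch}{\mathcal{EP}}
\newcommand{\eebloch}{\mathcal{EB}}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\Cover}{\widehat\C}
\newcommand{\liftFT}{\widehat{\FT}}
\newtheorem{theorem}{Theorem}[section]
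\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof of Neumann's theorem]{A short proof of Neumann's theorem\\
on the extended Bloch group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann's extended Bloch group is isomorphic to
$H_3(\PSL(2,\C)^\delta;\Z)$, and the isomorphism turns the Rogers
dilogarithm into the Cheeger--Simons class. We prove this, together with
its analogue for $\SL(2,\C)$, directly from the definitions. The proof
does not use the Bloch--Wigner sequence, Dupont's formula, or the
combinatorics of triangulated $3$-cycles.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{pre-Bloch group} $\prebloch(\C)$ has a generator $[z]$ for each
$z\in\C-\{0,1\}$, subject to the \emph{five term relations}
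\begin{equation}\label{5term}
[x]-[y]+\Bigl[\frac yx\Bigr]-\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]
+\Bigl[\frac{1-x}{1-y}\Bigr]=0.
\end{equation}
Inside it lies the \emph{Bloch group} $\bloch(\C)$, the kernel of
$[z]\mapsto2\bigl(z\wedge(1-z)\bigr)$. Homology of a group will always
mean integral homology of the underlying discrete group. Sending a generic
homogeneous simplex $\langle g_0,\dots,g_3\rangle$ to the cross-ratio of
the points $g_i\infty$ defines the \emph{Bloch--Wigner map}
$H_3(\PSL(2,\C))\to\bloch(\C)$. It is onto, with kernel $\Q/\Z$
\cite{DS}.

In the preprint \cite{N0}, Neumann added choices of logarithms to the
generators and obtained two extended Bloch groups, $\ebloch(\C)$ and
$\eebloch(\C)$. His main theorem lifts the Bloch--Wigner map to an
isomorphism under which the Rogers dilogarithm becomes the Cheeger--Simons
class $\hat c=i(\vol+i\cs)$. We give a short proof of this theorem in its
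final form. That is, we construct isomorphisms
\begin{equation*}
H_3(\PSL(2,\C))\cong\ebloch(\C),\qquad H_3(\SL(2,\C))\cong\eebloch(\C),
\end{equation*}
and show that the dilogarithm computes $\hat c$ modulo $\pi^2$ in the
first case and modulo $4\pi^2$ in the second.

The statement in \cite{N0} differs from this by a factor of two and is
not correct as it stands. It asserts that the map to $\ebloch(\C)$ has a
kernel of order $2$, and that $\hat c$ is defined modulo $2\pi^2$ on
$H_3(\PSL(2,\C))$. But $p_1$ of the adjoint bundle is non-zero on a
subgroup $\Z/2\subset\PSL(2,\C)$, so $\hat c$ takes the value $\pi^2/2$
modulo $\pi^2$ on a class of order $2$. This rules out a lift to
$\C/2\pi^2\Z$. It also rules out the kernel, since there is only one class
of order $2$ \cite{DS,S}. Neumann made the correction in the published
paper \cite{N}, which proves the first isomorphism above. The second is
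due to Goette and Zickert \cite{GZ}, building on Dupont and Zickert
\cite{DZ}.

These proofs obtain bijectivity by comparison with the Bloch--Wigner
sequence. For this one has to compute the kernel of the map from the
extended Bloch group to $\bloch(\C)$ and follow the torsion classes. Their
identification of $\hat c$ starts from Dupont's work \cite{D}, which
determines it up to rational multiples of $\pi^2$. In addition, \cite{N}
uses the combinatorics of $3$-cycles to construct the map, and \cite{GZ}
uses the divisibility of $H_3(\SL(2,\C))$.

We need none of this. We attach an \emph{arbitrary} logarithm of a
determinant to each edge of a homogeneous simplex. The resulting complex is
still a free resolution, and a covering group of the Borel subgroup acts on
it at each vertex. The orbits of $3$- and $4$-simplices are exactly
Neumann's generators and five term relations. The stabilizers involve $\C$
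where the classical argument has $\C^*$, so their homology is rational and
no $\Q/\Z$ appears. A small spectral sequence then gives the isomorphism.
On the same complex, a Chern--Simons cocycle and the dilogarithm have the
same derivative, and this forces them to be equal. Besides the definition
of $\hat c$ and Rogers' five term identity, we use only textbook facts,
chiefly on group homology \cite{B}. We do not treat the applications to
cusped manifolds announced in \cite{N0}.

\medskip\noindent{\bf Acknowledgements.} Several ingredients are borrowed.
Flattenings made from logarithms of determinants, and the cochain $m$ of
Section~\ref{sec:simplices}, come from Dupont and Zickert \cite{DZ}; see
\cite{Z} for $\PSL(2,\C)$, and \cite{Go} for the version without
logarithms. The spectral sequence is modelled on that of Bloch, Wigner,
Dupont and Sah \cite{DS}, and reordering vertices is a standard device in
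that setting. Lemma~\ref{kappa} is Neumann's, with a different proof. The
three kinds of $2$-cell in Section~\ref{sec:cs}, and the variational
computation on them, are due to March\'e \cite{M}. He proved the
dilogarithm formula in this way for trivializable bundles over triangulated
$3$-manifolds, without considering the isomorphism. Our contribution is the
resolution with its action at the vertices, which yields the isomorphism
directly and reduces March\'e's computation to a single triangle.

\section{The extended Bloch groups}\label{sec:groups}

A \emph{flattening} is a triple $(z,w_0,w_1)$ of complex numbers with
$z\ne0,1$, $e^{w_0}=\pm z$ and $e^{-w_1}=\pm(1-z)$. We write $(z;p,q)$
for the flattening with
\begin{equation*}
w_0=\log z+p\pi i,\qquad w_1=-\log(1-z)+q\pi i .
\end{equation*}
Here $p,q\in\Z$, the logarithms are principal, and a real $z$ outside
$[0,1]$ is read as $z+0i$ unless we write $z-0i$. The flattenings form a
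$\Z\times\Z$ cover $\Cover$ of $\C-\{0,1\}$. Its four components are
distinguished by the parities of $p$ and $q$, and $X_{00}$ denotes the one
where both are even.

Let $\FT$ be the connected set of $5$-tuples $(x_0,\dots,x_4)$ occurring
in \eqref{5term}. Call such a tuple \emph{real} if $0<y<x<1$. Let
$\liftFT_0$ be the component of the preimage of $\FT$ in $\Cover^5$ that
contains the lifts $\bigl((x_k;0,0)\bigr)_k$ of real tuples. (This is the
component used in \cite{N0,N}, since real tuples are limits of tuples in
the upper half plane.) Let $V$ be the group of covering transformations
$\bigl((p_k,q_k)\bigr)_k\in(\Z\times\Z)^5$ with
\begin{equation}\label{V}
\begin{gathered}
p_2=p_1-p_0,\qquad p_4=q_1-q_0,\qquad p_3=p_2+p_4,\\
q_3=q_2-q_1,\qquad q_4=q_3-p_0.
\end{gathered}
\end{equation}

\begin{definition}
The group $\eprebloch'(\C)$ is generated by $\Cover$, with the
\emph{lifted five term relations} $\sum(-1)^k\hat x_k=0$ for
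$(\hat x_0,\dots,\hat x_4)\in\liftFT_0+V$. Its quotient by the
\emph{transfer relations}
\begin{equation*}
(z;p,q)+(z;p',q')=(z;p,q')+(z;p',q)
\end{equation*}
is $\eprebloch(\C)$. The group $\eeprebloch(\C)$ is generated by $X_{00}$,
with the lifted five term relations for $\liftFT_0+2V$ only. The
\emph{extended Bloch groups} $\ebloch(\C)\subset\eprebloch(\C)$ and
$\eebloch(\C)\subset\eeprebloch(\C)$ are the kernels of
\begin{equation*}
\nu\colon(z,w_0,w_1)\mapsto w_0\wedge w_1\in\Lambda^2\C=\C\wedge_\Z\C.
\end{equation*}
\end{definition}

The two versions of the Rogers dilogarithm are
\begin{align*}
R(z;p,q)&=\frac12\log z\log(1-z)-\int_0^z\frac{\log(1-t)}t\,dt
+\frac{\pi i}2\bigl(p\log(1-z)+q\log z\bigr)-\frac{\pi^2}6,\\
\widetilde R(z;p,q)&=R(z;p,q)+\frac{\pi^2}2pq .
\end{align*}
For $x<0$ the symbols $(x+0i;p,q)$ and $(x-0i;p+2,q)$ name the same
flattening, and the values of $R$ on them differ by $-q\pi^2$. For $x>1$
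the same holds for $(x+0i;p,q)$ and $(x-0i;p,q+2)$, with difference
$p\pi^2$. For $\widetilde R$ the two differences are $-2q\pi^2$ and $0$.
So we have holomorphic maps $R\colon\Cover\to\C/\pi^2\Z$ and
$\widetilde R\colon X_{00}\to\C/4\pi^2\Z$, with
\begin{equation}\label{dR}
dR=d\widetilde R=\tfrac12(w_1\,dw_0-w_0\,dw_1).
\end{equation}
We check in Lemma~\ref{welldefined} that $\nu$, $R$ and $\widetilde R$
respect the relations.

\begin{theorem}\label{main}
The Bloch--Wigner map lifts to isomorphisms
\begin{equation*}
\lambda\colon H_3(\PSL(2,\C))\to\ebloch(\C),\qquad
\lambda\colon H_3(\SL(2,\C))\to\eebloch(\C).
\end{equation*}
The compositions $R\circ\lambda\colon H_3(\PSL(2,\C))\to\C/\pi^2\Z$ and
$\widetilde R\circ\lambda\colon H_3(\SL(2,\C))\to\C/4\pi^2\Z$ are the
Cheeger--Simons classes $\hat c=i(\vol+i\cs)$.
\end{theorem}

Since $\widetilde R\equiv R$ modulo $2\pi^2$ on $X_{00}$, the theorem also
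identifies the map $\eebloch(\C)\to\C/2\pi^2\Z$ of \cite{N0}.

\section{Logarithmic simplices}\label{sec:simplices}

We treat the two cases together. In the \emph{linear case} put $\mu=\{1\}$
and $\calQ=\eeprebloch(\C)$. In the \emph{projective case} put
$\mu=\{\pm1\}$ and $\calQ=\eprebloch'(\C)$. Let
\begin{equation*}
G=\SL(2,\C)/\mu,\qquad\Gamma=\{g\in\GL(2,\C):\det g\in\mu\}/\mu .
\end{equation*}
In the linear case $\Gamma=G$. In the projective case
$\Gamma=G\times\Z/2$, the second factor being generated by the scalar $i$.

\begin{definition}
A \emph{logarithmic $n$-simplex} consists of elements
$g_0,\dots,g_n\in\Gamma$ and complex numbers $l_{ij}$, for $i<j$, such that
\begin{equation*}
e^{l_{ij}}\in\mu\cdot\det(v_i,v_j),
\end{equation*}
where $v_i$ is the first column of $g_i$. In particular no two $v_i$ are
proportional. The set of these simplices is $K_n$. The face map
$\partial_k$ omits the vertex $k$, and $\partial=\sum(-1)^k\partial_k$.
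\end{definition}

The group $\Gamma$ acts freely on $K_n$ by left multiplication, leaving the
$l_{ij}$ alone. Put $Y_n=\Gamma\backslash K_n$.

\begin{lemma}\label{acyclic}
For any non-empty set $S$, the complex $\Z[K_n\times S^{n+1}]$, $n\ge0$,
of logarithmic simplices with vertices labelled by $S$ is a free
$\Z\Gamma$-resolution of $\Z$.
\end{lemma}

\begin{proof}
Given a cycle of the augmented complex, choose $g\in\Gamma$ whose first
column $v$ is not proportional to any $v_i$ occurring in it. Label $g$
arbitrarily, and choose one logarithm of $\det(v,v_i)$ for each vertex
$g_i$ that occurs. Prefixing $g$ to every simplex gives a chain whose
boundary is the cycle.
\end{proof}

Let $B$ be the subgroup of $\Gamma\times\C$ formed by the pairs
\begin{equation*}
h=(b,t),\qquad b=\begin{pmatrix}e^t&u\\0&\eta e^{-t}\end{pmatrix},
\qquad t,u\in\C,\quad\eta\in\mu.
\end{equation*}
The coordinates $(t,u,\eta)$ identify it with $\C\times\C\times\mu$ as a
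set. The group $B^{n+1}$ acts on $K_n$ on the right by
\begin{equation*}
g_i\mapsto g_ib_i,\qquad l_{ij}\mapsto l_{ij}+t_i+t_j .
\end{equation*}
This action commutes with $\Gamma$ and is compatible with the face maps.

For $\sigma\in K_3$ let $c_{ij}=\det(v_i,v_j)$, and put
\begin{gather}
L_1=l_{01}+l_{23},\qquad L_2=l_{02}+l_{13},\qquad L_3=l_{03}+l_{12},\notag\\
z=\frac{c_{03}c_{12}}{c_{02}c_{13}},\qquad
w_0=L_3-L_2,\qquad w_1=L_2-L_1.\label{ell}
\end{gather}
Here $z$ is the cross-ratio of the points $g_i\infty$, and
$1-z=c_{01}c_{23}/(c_{02}c_{13})$ by the Pl\"ucker relation. So
$\ell(\sigma):=(z,w_0,w_1)$ is a flattening, and it lies in $X_{00}$ in
the linear case. It is invariant under $\Gamma\times B^4$.

\begin{lemma}\label{orbits}
The action of $B^{n+1}$ on $Y_n$ is transitive for $n\le2$ and free for
$n\ge2$. The map $\ell$ is a bijection from $Y_3/B^4$ to the set of
generators of $\calQ$. Some point of $Y_1$ has as its stabilizer the group
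$\C\times\mu$ of pairs $(h_0,h_1)$ with coordinates $(t,0,\eta)$ and
$(-t,0,\eta)$.
\end{lemma}

\begin{proof}
First, two simplices with the same $l_{ij}$ lie in one orbit of
$\Gamma\times B^{n+1}$. Indeed, using $\Gamma$ we can make their vectors
$v_0,v_1$ agree. In the linear case all the $v_i$ then agree. In the
projective case the two coordinates of $v_2$ in the basis $v_0,v_1$ agree
up to signs, so after applying $\diag(1,-1)$ in this basis, if necessary,
we may assume that $\pm v_2$ agrees. Then every $\pm v_j$ agrees, because
the functions $\det(v_i,\cdot)^2$, $i=0,1,2$, span the quadratic forms on
$\C^2$. Finally, elements of $B$ with $t=0$ make the $g_i$ agree.

The linear map $(t_i)\mapsto(t_i+t_j)_{i<j}$ is onto for $n\le2$, which
gives transitivity. It is injective for $n\ge2$. So if
$\gamma\sigma=\sigma h$ with $n\ge2$, then all $t_i$ vanish and $\gamma$
fixes $v_0,v_1,v_2$ up to $\mu$. Hence $\gamma=1$ and $h=1$.

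For $n=3$ the image of this linear map is the kernel of
$(l_{ij})\mapsto(w_0,w_1)$, as both have dimension $4$. Thus $\ell$ is
injective on orbits. It is onto because every $z$ is a cross-ratio, and
$w_0$ and $w_1$ can be adjusted separately through $l_{03}$ and $l_{01}$.

For the last claim take the edge with $g_0=1$, $l_{01}=0$ and
$g_1=J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Its
stabilizer is given by $t_0+t_1=0$ and $b_1=J^{-1}b_0J$, which forces
$b_0$ and $b_1$ to be diagonal.
\end{proof}

\begin{lemma}\label{fiveterm}
The defining relations of $\calQ$ are exactly the sums
$\ell(\partial\sigma)$ with $\sigma\in K_4$.
\end{lemma}

\begin{proof}
We take the projective case; in the linear case replace $\Z$ by $2\Z$ and
$V$ by $2V$. Let $I\subset\Cover^5$ be the set of tuples
$\bigl(\ell(\partial_k\sigma)\bigr)_k$. The five cross-ratios of $\sigma$
form a point of $\FT$. Every point of $\FT$ arises, and it determines
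$\sigma$ up to $\Gamma\times B^5$ and changes
$l_{ij}\mapsto l_{ij}+n_{ij}\pi i$ with $n_{ij}\in\Z$. Such a change
translates the tuple by a vector $\bigl((p_k,q_k)\bigr)_k$ that is read off
from \eqref{ell}, and substitution shows that this vector satisfies
\eqref{V}. We obtain all of $V$, since
\begin{equation*}
(p_0,p_1,q_0,q_1,q_2)=(n_{14},\,n_{04},\,-n_{12},\,-n_{02},\,n_{14}-n_{01})
\end{equation*}
when the other $n_{ij}$ vanish. So each fibre of $I\to\FT$ is one
$V$-orbit.

Paths in $\FT$ lift to $K_4$: move the vectors and continue the logarithms.
Hence $I$ is a union of components of the preimage of $\FT$. Taking
$v_i=(z_i,1)$ with real $z_0>\dots>z_4$ and real $l_{ij}$ shows that it
contains $\liftFT_0$. Therefore $I=\liftFT_0+V$.
\end{proof}

For a triangle $\sigma\in K_2$ there are unique $a_0,a_1,a_2\in\C$ with
$l_{ij}=a_i+a_j$. Put
\begin{equation}\label{m}
\begin{aligned}
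m(\sigma)&=l_{01}\wedge l_{02}+l_{02}\wedge l_{12}+l_{12}\wedge l_{01}\\
&=-(a_0\wedge a_1+a_1\wedge a_2+a_2\wedge a_0).
\end{aligned}
\end{equation}
For $\sigma\in K_3$, the twelve terms of $m(\partial\sigma)$ are those of
$L_3\wedge L_2+L_2\wedge L_1+L_1\wedge L_3$. Hence
\begin{equation}\label{dm}
m(\partial\sigma)=w_0\wedge w_1 .
\end{equation}
This identity is formal, so any alternating bilinear form may replace
$\wedge$. We shall use
\begin{equation*}
\langle x,y\rangle=x\dot y-y\dot x,
\end{equation*}
where $x,y$ depend on a real parameter and the dot denotes the derivative.

\begin{lemma}\label{welldefined}
The maps $\nu$, $R$, $\widetilde R$ and
$\varepsilon\colon(z;p,q)\mapsto pq\bmod2$ vanish on the lifted five term
relations in their domains. The maps $\nu$ and $R$ also vanish on the
transfer relations.
\end{lemma}

\begin{proof}
The second claim is clear. For $\sigma\in K_4$, the equation
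$\partial\partial\sigma=0$ and \eqref{dm} give
\begin{equation}\label{formal}
\sum(-1)^k\,w_0(\partial_k\sigma)\wedge w_1(\partial_k\sigma)=0,
\end{equation}
which is the first claim for $\nu$. By \eqref{dR} and \eqref{formal} for
$\langle\ ,\ \rangle$, the alternating sums of $R$ and $\widetilde R$ are
constant along paths in $K_4$. So is that of $\varepsilon$. We may
therefore assume that the tuple is $\bigl((x_k;p_k,q_k)\bigr)_k$, with
$(x_k)$ real and \eqref{V} satisfied. Rogers' identity says that
$\sum(-1)^kR(x_k;0,0)=0$. Moreover
\begin{equation*}
\sum(-1)^k\bigl(p_k\log(1-x_k)+q_k\log x_k\bigr)=0,\qquad
\sum(-1)^kp_kq_k=2p_0(q_0-q_1).
\end{equation*}
The first equation is \eqref{formal} for the pairs $(l_{ij},n_{ij})$, with
$l_{ij}$ real, and the form $ln'-l'n$. The second follows by substituting
\eqref{V}. Its right side is even, and is divisible by $8$ on $2V$.
\end{proof}

\section{Definition of $\lambda$}\label{sec:def}

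By Lemma~\ref{acyclic} the complex $\Z[Y_\bullet]$ computes $H_*(\Gamma)$.
So by Lemma~\ref{fiveterm}, $\ell$ induces a homomorphism
\begin{equation*}
\lambda_\Gamma\colon H_3(\Gamma)\to\calQ,
\end{equation*}
and by \eqref{dm} its image lies in $\Ker\nu$. In the linear case we put
$\lambda=\lambda_\Gamma$. In the projective case $\lambda$ is the
restriction of $\lambda_\Gamma$ to $H_3(G)$, followed by the quotient map to
$\eprebloch(\C)$.

Explicitly, represent a class by a cycle of homogeneous simplices whose
points $g_i\infty$ are distinct. Put $l_{ij}=\log c_{ij}$ in the linear
case and $l_{ij}=\frac12\log(c_{ij}^2)$ in the projective case, and apply
\eqref{ell} to each simplex. Forgetting the logarithms leaves the
cross-ratios, so $\lambda$ lifts the Bloch--Wigner map.

There is an equivariant map from the linear complex to the projective one
that preserves $\ell$. So the two maps $\lambda$ are compatible with
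\begin{equation}\label{onto}
H_3(\SL(2,\C))\to H_3(\PSL(2,\C)).
\end{equation}
The map \eqref{onto} is onto. Indeed, the Hochschild--Serre differentials
leaving $H_3(\PSL(2,\C))$ take values in $H_1(\PSL(2,\C);\Z/2)=0$ and in a
quotient of $H_2(\Z/2)=0$.

Next we measure the effect of the transfer relations.

\begin{lemma}\label{kappa}
The kernel of $\eprebloch'(\C)\to\eprebloch(\C)$ is generated by an element
$\kappa$ with $2\kappa=0$, $\nu(\kappa)=0$ and $\varepsilon(\kappa)=1$.
\end{lemma}

\begin{proof}
Let $S$ and $T$ be the operators on $\Z[\Cover]$ that raise $p$ and $q$,
respectively, by $1$. The kernel is generated by the classes
$\kappa(\hat z)$ of the elements $(S-1)(T-1)\hat z$. These have $\nu=0$ and
$\varepsilon=1$.

Let $s_{ij}$ add $\pi i$ to $l_{ij}$. Under $\ell$, the operators
$s_{03},s_{12}$ become $S$, the operators $s_{01},s_{23}$ become $T^{-1}$,
and $s_{02},s_{13}$ become $S^{-1}T$. By Lemmas~\ref{acyclic} and
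\ref{fiveterm}, the image in $\eprebloch'(\C)$ of a chain in $\Z[K_3]$
depends only on its boundary.

Now $\kappa(\ell\sigma)$ is the image of
$(s_{12}-1)(s_{01}^{-1}-1)\sigma$, whose boundary depends only on the face
$012$ of $\sigma$. As $\Gamma\times B^3$ is transitive on $K_2$, any two
flattenings come from simplices that share this face. So $\kappa(\hat z)$
is a constant $\kappa$.

If $e,e'$ are opposite edges, no face contains both, so
$(s_e-1)(s_{e'}-1)\sigma$ is a cycle. Hence $(S-1)^2$, $(T-1)^2$ and
$(S-T)^2$ send every flattening to zero in $\eprebloch'(\C)$. So does
$2(S-1)(T-1)=(S-1)^2+(T-1)^2-(S-T)^2$.
\end{proof}

\section{Proof that $\lambda$ is an isomorphism}\label{sec:iso}

Consider the double complex
\begin{equation*}
W_{n,k}=\Z\bigl[Y_n\times(B^{n+1})^k\bigr],\qquad d=\partial+(-1)^n\delta .
\end{equation*}
Here $\partial$ omits vertices together with their entries in $B$, and
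$\delta$ is the bar differential for the action of $B^{n+1}$ on $Y_n$. Thus
$\delta(x;h)=xh-x$ and $\delta(x;h,h')=(xh;h')-(x;hh')+(x;h)$.

This is the complex of $\Gamma$-coinvariants of the analogous complex made
from $K_n$. Row $k$ of the latter is a free resolution of $\Z$, by
Lemma~\ref{acyclic} with $S=B^k$. On these copies of $\Z$, the map $\delta$
is alternately zero and the identity. So the total complex is again a free
resolution, and the inclusion of row $0$ identifies $H_*(W)$ with
$H_*(\Gamma)$. Filtering by columns gives a spectral sequence
\begin{equation*}
E^1_{n,k}=H_k\bigl(B^{n+1};\Z[Y_n]\bigr)\Longrightarrow H_{n+k}(\Gamma).
\end{equation*}
Column $0$ is the bar complex of $B$, and its inclusion induces the natural
map $H_*(B)\to H_*(\Gamma)$.

We compute $E^2$ from Lemma~\ref{orbits} and Shapiro's lemma. Recall that
$H_k(\C)=\Lambda^k\C$, which is a $\Q$-vector space for $k>0$. The
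projection $(t,\eta)\colon B\to\C\times\mu$ is a homology isomorphism. To
see this, let $U\cong\C$ be its kernel. The central element $(\log2,1)$ of
$\C\times\mu$ acts on $H_k(U)$ as $4^k$, and acts trivially on
$H_*(\C\times\mu;H_k(U))$. So the latter vanishes for $k>0$. Therefore, for
$k>0$,
\begin{equation*}
E^1_{0,k}\cong E^1_{1,k}\cong\Lambda^k\C\oplus H_k(\mu),\qquad
E^1_{n,k}=0\quad(n\ge2).
\end{equation*}
The two face maps send the stabilizer of an edge to $\C\times\mu$ by
$(t,\eta)\mapsto(\pm t,\eta)$. So $d^1$ is $(-1)^k-1$ on $\Lambda^k\C$ and
zero on $H_k(\mu)$. The bottom row is
$\Z\xleftarrow{0}\Z\xleftarrow{1}\Z\xleftarrow{0}\Z[Y_3/B^4]
\leftarrow\Z[Y_4/B^5]$,
whose third homology is $\calQ$ by Lemmas~\ref{orbits} and \ref{fiveterm}.
In total degree at most $3$, the $E^2$ term is thus
\begin{equation*}
\begin{array}{c|cccc}
k=3&H_3(\mu)\\
k=2&\Lambda^2\C&\Lambda^2\C\\
k=1&\mu&\mu&0\\
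k=0&\Z&0&0&\calQ\\\hline
&n=0&n=1&n=2&n=3
\end{array}
\end{equation*}
and the edge map $H_3(\Gamma)\to\calQ$ is $\lambda_\Gamma$. The
differentials leaving $\calQ$ are $d^2\colon\calQ\to\mu$ and
$d^3\colon\Ker d^2\to\Lambda^2\C$.

\begin{lemma}\label{E12}
$E^\infty_{1,2}=0$.
\end{lemma}

\begin{proof}
On $W_{n,k}$, reverse the order of the vertices, add $\pi i$ to every
$l_{ij}$, and multiply by $(-1)^{n(n+1)/2}$. This is an endomorphism of the
double complex. On row $0$ it comes from an augmentation-preserving
endomorphism of a free resolution, so it induces the identity on
$H_*(\Gamma)$. On the stabilizer of an edge it replaces $t$ by $-t$, which
acts trivially on $\Lambda^2\C$. Because of the sign for $n=1$, it
therefore acts on $E^2_{1,2}$ as $-1$. So $E^\infty_{1,2}$ is killed by
$2$. It is also a quotient of the divisible group $\Lambda^2\C$.
\end{proof}

\begin{lemma}\label{d3}
On $\Ker d^2$ we have $\nu=2d^3$.
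\end{lemma}

\begin{proof}
Extend $m\colon W_{2,0}\to\Lambda^2\C$ to the rest of total degree $2$ by
\begin{align*}
m(l;t_0,t_1)&=l\wedge(t_1-t_0)+t_0\wedge t_1&&\text{on }W_{1,1},\\
m(t,t')&=t\wedge t'&&\text{on }W_{0,2}.
\end{align*}
We record here only the logarithm $l$ of an edge and the $t$-coordinates of
elements of $B$. Then $m\circ d$ vanishes on $W_{0,3}$, by bilinearity. On
$W_{1,2}$ its vanishing is the identity
\begin{multline*}
m(l+t_0+t_1;t_0',t_1')-m(l;t_0+t_0',t_1+t_1')+m(l;t_0,t_1)\\
=t_1\wedge t_1'-t_0\wedge t_0'.
\end{multline*}
It also vanishes on $W_{2,1}$. For, with indices modulo $3$,
\begin{align*}
m\bigl(\partial(\sigma;h)\bigr)&=\sum_im(a_i+a_{i+1};t_i,t_{i+1})\\
&=\sum_i(a_i\wedge t_{i+1}+t_i\wedge a_{i+1}+t_i\wedge t_{i+1})
=m(\sigma)-m(\sigma h)
\end{align*}
by \eqref{m}. On $W_{3,0}$ we have $m\circ d=\nu\circ\ell$, by \eqref{dm}.

An element $\xi\in\Ker d^2$ is represented by the $W_{3,0}$-component of a
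chain $y$ with $dy\in W_{0,2}$, and $d^3\xi$ is the class of $dy$ in
$H_2(B)=\Lambda^2\C$. We have shown that $\nu(\xi)=m(dy)$. The class
$t\wedge t'\in H_2(B)$ is represented by the cycle $(t,t')-(t',t)$, on
which $m$ takes the value $2\,t\wedge t'$. So $m(dy)=2d^3\xi$.
\end{proof}

Since $\Lambda^2\C$ is torsion free, the two lemmas give an exact sequence
\begin{equation}\label{exact}
H_3(\mu)\to H_3(\Gamma)\xrightarrow{\ \lambda_\Gamma\ }
\Ker\nu\cap\Ker d^2\to0,
\end{equation}
where $\mu$ is embedded in $\Gamma$ by $\eta\mapsto\diag(1,\eta)$. In the
linear case $\mu$ is trivial, and \eqref{exact} says that $\lambda$ is an
isomorphism onto $\eebloch(\C)$.

In the projective case $\Gamma=G\times\Z/2$ with $G$ perfect, so
\begin{equation*}
H_2(\Gamma)=H_2(G),\qquad
H_3(\Gamma)=H_3(G)\oplus\bigl(H_2(G)\otimes\Z/2\bigr)\oplus H_3(\Z/2).
\end{equation*}
The embedded $\mu$ projects isomorphically to the factor $\Z/2$. Hence, by
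\eqref{exact}, $\lambda_\Gamma$ maps the sum of the first two summands
isomorphically onto $\Ker\nu\cap\Ker d^2$. Also, the spectral sequence
exhibits $H_2(\Gamma)$ as an extension of $\Coker d^2$ by a quotient of
$\Lambda^2\C$, so $|H_2(G)\otimes\Z/2|\le|\Coker d^2|$. Thus
$\lambda_\Gamma$ embeds $H_3(G)$ in $\Ker\nu$ with index at most
\begin{equation*}
|\Coker d^2|\cdot|\Im d^2|=|\mu|=2 .
\end{equation*}
As \eqref{onto} is onto, every element of $\lambda_\Gamma H_3(G)$ is a
combination of flattenings in $X_{00}$, so $\varepsilon$ vanishes on it.
Lemma~\ref{kappa} now gives
$\Ker\nu=\lambda_\Gamma H_3(G)\oplus\langle\kappa\rangle$. Dividing by
$\kappa$, we find that $\lambda\colon H_3(G)\to\ebloch(\C)$ is an
isomorphism. This proves the first half of Theorem~\ref{main}.

\section{The Cheeger--Simons class}\label{sec:cs}

We recall the definition \cite{CS}. Suppose that a flat $\SL(2,\C)$-bundle
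over a $3$-cycle $M$ has a section, in which the connection form is $A$.
Then
\begin{equation*}
\hat c[M]=\frac12\int_M\tr\Bigl(A\wedge dA+\frac23A^3\Bigr)
=-\frac16\int_M\tr A^3\ \in\ \C/4\pi^2\Z .
\end{equation*}
The closed form $\omega=-\frac16\tr\bigl((g^{-1}dg)^3\bigr)$ on $\SL(2,\C)$
has periods $4\pi^2\Z$. The class for $\PSL(2,\C)$ belongs to the same
invariant polynomial and takes values in $\C/\pi^2\Z$. By naturality it
pulls back along \eqref{onto} to the reduction of the class for
$\SL(2,\C)$. Since \eqref{onto} is onto and $\widetilde R\equiv R$ modulo
$\pi^2$ on $X_{00}$, it suffices to treat the linear case.

A section of the flat bundle over the $3$-skeleton of $G\backslash|K|$ is
an equivariant map $f$ from the $3$-skeleton of $|K|$ to $G$, and its
connection form is $A=f^{-1}df$. So for any piecewise smooth such $f$, the
class $\hat c$ is represented by the cocycle
\begin{equation*}
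F(\sigma)=\int_\sigma f^*\omega\in\C/4\pi^2\Z,\qquad\sigma\in K_3 .
\end{equation*}
We choose $f$ as follows, starting with $f(g)=g$ on vertices.

\smallskip\noindent\emph{Edges.} For an edge $ij$ and $r\in\C$, let
$N_{ij}(r)\in G$ have columns $e^{-r}v_i$ and $e^{r-l_{ij}}v_j$. With $J$
as in Lemma~\ref{orbits}, consider the path
\begin{equation}\label{path}
N_{ij}(r)\,e^{sJ},\qquad0\le s\le\pi/2 .
\end{equation}
Its ends have first columns $e^{-r}v_i$ and $e^{r-l_{ij}}v_j$. So they are
$g_ih_i$ and $g_jh_j$ for unique $h_i,h_j\in B$ with $t$-coordinates $-r$
and $r-l_{ij}$. Map the middle third of the edge by \eqref{path} with
$r=l_{ij}/2$. Map the outer thirds by $g_i$ and $g_j$ times the straight
segments, in the coordinates $(t,u)$, from $1$ to $h_i$ and $h_j$.

\smallskip\noindent\emph{Triangles.} Write $l_{ij}=a_i+a_j$ and
$u_i=e^{-a_i}v_i$. Then $\det(u_i,u_j)=1$ for $i<j$, so $u_2=u_1-u_0$. Cut
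the triangle into a central hexagon, three rectangles that join alternate
sides of the hexagon to the middle thirds of the edges, and three corners.
\begin{itemize}
\item Map the rectangle at the edge $ij$ by \eqref{path}, with $r$ moving
linearly from $l_{ij}/2$ on the edge to $a_i$ on the hexagon. Note that
$N_{ij}(a_i)=(u_i,u_j)$.
\item Each remaining side of the hexagon has to join two matrices with the
same first column $u_i$. Use the straight segment. The boundary of the
hexagon is then mapped by $(u_0,u_1)$ times a fixed loop in $G$. Fill that
loop once and for all, using $\pi_1G=0$, and translate the filling by
$(u_0,u_1)$.
\item The boundary of the corner at $i$ is now mapped by $g_i$ times a loop
in $B\cong\C^2$. The $t$-coordinate of this loop moves linearly through the
values
\begin{equation}\label{corner}
0,\quad-\tfrac12(a_i+a_{i+1}),\quad-a_i,\quad-a_i,\quad
-\tfrac12(a_{i-1}+a_i),\quad0,
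\end{equation}
in the order given by the orientation, with indices modulo $3$. Fill the
loop by a linear cone on $1\in B$.
\end{itemize}
These maps are equivariant and depend smoothly on the simplex. Since
$\pi_2G=0$, they extend equivariantly over the $3$-simplices, and $F$ does
not depend on the extension.

\begin{lemma}\label{triangle}
For a smooth one-parameter family of triangles,
\begin{equation*}
\int_{\Delta^2}\tr(A\wedge\dot A)
=-\langle a_0,a_1\rangle-\langle a_1,a_2\rangle-\langle a_2,a_0\rangle .
\end{equation*}
\end{lemma}

\begin{proof}
On the hexagon $\dot A=0$. On a rectangle
$A=J\,ds-e^{-sJ}Ze^{sJ}\,dr$ with $Z=\diag(1,-1)$, and only $dr$ depends on
the parameter. So $\tr(A\wedge\dot A)$ is a multiple of $\tr(JZ)=0$.

On a corner $A$ is upper triangular with diagonal $(dt,-dt)$, so
\begin{equation*}
\tr(A\wedge\dot A)=2\,dt\wedge d\dot t=d(t\,d\dot t-\dot t\,dt).
\end{equation*}
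A side along which $t$ moves linearly from $x$ to $y$ contributes
$\langle x,y\rangle$ to the boundary integral. By \eqref{corner}, the
corner at $i$ contributes
$\frac12\langle a_{i+1},a_i\rangle+\frac12\langle a_i,a_{i-1}\rangle$. Now
sum over $i$.
\end{proof}

\begin{proposition}\label{FR}
$F(\sigma)=\widetilde R(\ell\sigma)$ for every $\sigma\in K_3$.
\end{proposition}

\begin{proof}
Let $\sigma$ move along a smooth path, and put $\xi=f^{-1}\dot f$ on
$\partial\Delta^3$. Since $\omega$ is closed, Stokes' theorem gives
$\dot F=-\frac12\int_{\partial\Delta^3}\tr(\xi A\wedge A)$. From
$\dot A=d\xi+[A,\xi]$ and $dA=-A\wedge A$ we obtain
$\tr(A\wedge\dot A)=\tr(\xi A\wedge A)-d\tr(\xi A)$. Hence, by
Lemma~\ref{triangle}, \eqref{m} and \eqref{dm},
\begin{equation*}
\dot F=-\frac12\int_{\partial\Delta^3}\tr(A\wedge\dot A)
=-\frac12\langle w_0,w_1\rangle .
\end{equation*}
By \eqref{dR} this is also the derivative of $\widetilde R(\ell\sigma)$.

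The manifold $K_3$ is connected, since paths in $X_{00}$ lift to it and the
fibres of $\ell$ are orbits of the connected group $G\times B^4$. So
$F-\widetilde R\circ\ell$ is a constant $c$. Both terms vanish on the
boundary of a $4$-simplex, and therefore $0=c-c+c-c+c=c$.
\end{proof}

Thus $\widetilde R\circ\lambda=\hat c$, which completes the proof of
Theorem~\ref{main}. \qed

\medskip
To confirm that our normalization of $\hat c$ is the one written
$i(\vol+i\cs)$, note that $\Im R=D(z)+\frac12\Im(\overline w_0w_1)$. Here
$D(z)=\Im\operatorname{Li}_2(z)+\log|z|\arg(1-z)$ is the signed volume of
the ideal tetrahedron with cross-ratio $z$. The second term factors through
$\nu$, so $\Im\hat c$ is the volume.

\end{document}
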